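\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Generic convergence and the limit set dichotomy\\
for analytic systems without negative loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch's generic convergence theorem and limit set dichotomy assume strong
monotonicity, and an example of Sontag and Wang shows that both can fail for
a reducible cooperative system. We prove that real analyticity restores them.
If every feedback loop of an analytic system is strictly positive, then almost
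every bounded solution converges to a single equilibrium. Neither
irreducibility nor any condition on the equilibria is needed. If the system is
also cooperative, the dichotomy holds for every strongly ordered pair. Both
statements are false for $C^\infty$ systems. They follow from a theorem on
analytic cascades of strongly monotone maps in Banach spaces, which also covers
periodically forced systems and reaction--diffusion systems.
\end{abstract}

\section{Introduction}\label{s-intro}

Much of the usefulness of monotone systems theory comes from one conclusion:
the signs of the interactions in a network can force almost all of its bounded
solutions to settle at equilibria. For smooth strongly monotone systems this is
the generic convergence theorem, due to Hirsch \cite{H85,H88} and completed by
Pol\'a\v cik, Smith and Thieme; see \cite{EHS,HS,Smith}. It rests on the limit
set dichotomy, by which the limit sets of two ordered points are either
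ordered, or equal and made of equilibria. For maps, the counterpart is the
theorem of Pol\'a\v cik and Tere\v s\v c\'ak on generic convergence to cycles
\cite{PT92}; see \cite{WYZ} for its measure-theoretic form.

Strong monotonicity requires each variable to influence all the others, so it
excludes any network in which one module drives another without being affected
in return. Sontag and Wang \cite{SW} showed that the hypothesis cannot simply
be dropped. In their $C^1$ cooperative system, two slowly decaying variables
move a third one back and forth along a segment of equilibria. The dichotomy
fails, and an open set of bounded solutions does not converge. This leaves the
question of whether such behavior can occur for polynomial, rational or other
analytic equations, which are the usual ones in modeling. We show that it
cannot, in any dimension, as long as the couplings that lie on feedback loops
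do not vanish.

Consider
\begin{equation}\label{e-ode}
\dot x=f(x),\qquad x\in\Omega,
\end{equation}
where $\Omega\subset\R^d$ is open and convex. The interaction graph has an edge
$j\to i$, for $j\ne i$, when $\partial f_i/\partial x_j\not\equiv0$. A
\emph{loop} is a directed cycle through two or more distinct vertices. Our
hypothesis is:
\begin{itemize}
\item[(P)] for every loop, the product of the derivatives
$\partial f_i/\partial x_j$ along its edges is positive at every point of
$\Omega$.
\end{itemize}
Nothing is asked of the diagonal entries or of the edges that lie on no loop,
so the system need not be monotone. A solution is called \emph{bounded} if it
stays in a compact subset of $\Omega$ for $t\ge0$. A subset of a Banach space
is called \emph{thin} if it is covered by countably many graphs of Lipschitz
functions over closed hyperplanes. Thin sets are meager and shy, and in $\R^d$
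they have Hausdorff dimension at most $d-1$.

\begin{theorem}\label{t-conv}
Let $f$ be real analytic and satisfy {\rm(P)}. Outside a thin set of initial
conditions, every bounded solution of \eqref{e-ode} converges to an equilibrium
at which $Df$ has no eigenvalue with positive real part. Moreover, any bounded
solution which accumulates at such an equilibrium converges to it, has finite
length, and satisfies $\dot x(t)=o(1/t)$.
\end{theorem}

\begin{theorem}\label{t-dich}
Assume in addition that the system is cooperative and that $\Omega$ is a
product of intervals. If $x(0)\ll y(0)$ and both solutions are bounded, then
either $\omega(x)<\omega(y)$, or both solutions converge to the same
equilibrium.
\end{theorem}

Here $\ll$ means strict inequality in every coordinate, and $A<B$ means that
$a\le b$ and $a\neq b$ for all $a\in A$, $b\in B$. The equilibria may be
degenerate and may form continua. Both theorems fail for $C^\infty$ systems
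(Remark \ref{r-smooth}). Also, every signed graph with a negative loop carries
a polynomial system with an attracting cycle (Remark \ref{r-neg}). Thus
Theorem \ref{t-conv} identifies exactly the sign patterns that force generic
convergence of analytic systems.

Theorem \ref{t-conv} is a strong form of the rule of Thomas \cite{Thomas} that
sustained oscillation needs a negative loop. The closest earlier work is that
of Angeli, Hirsch and Sontag \cite{AHS}. For $C^1$ systems without negative
loops, where the couplings are allowed to vanish, they decomposed the system
into a cascade of cooperative ones and proved that a transitive attracting set
is an equilibrium. This does not determine what a typical solution does, as the
example in \cite{SW} shows. Convergence in cascades of monotone systems is
known under assumptions on the steady-state responses of the stages \cite{AS}.
For graphs with no loops at all, bounded solutions of analytic systems converge
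by Khovanskii's theory of Pfaffian functions \cite{Kh,Sp}. Analyticity has also
been used within the strongly monotone theory, to exclude arcs of equilibria;
see \cite{H99}.

The proof goes down the cascade one block at a time. By \cite{SW}, convergence
of the upstream variables is too weak an induction hypothesis. We prove instead
that, up to an error $O(t^{-N})$ with $N$ arbitrary, they follow a curve which
is definable in an o-minimal structure, and which therefore cannot oscillate.
Some error has to be allowed, because solutions may spiral into a sink. By
Perron--Frobenius theory each block adds at most one slow variable, and we show
that the property survives this addition.

\section{The Theorem for Cascades}\label{s-main}

Let $X_1,\dots,X_r$ be separable real Banach spaces, each ordered by a closed
normal cone with nonempty interior. We write $v>0$ for nonzero elements of the
cone and $v\gg0$ for interior ones. In each space we fix an element
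$\one\gg0$ and use the equivalent norm
$\norm v=\min\{c: -c\one\le v\le c\one\}$. A positive operator $A$ then has
$\norm A=\norm{A\one}$. It is \emph{strongly positive} if $Av\gg0$ for all
$v>0$. The product $X=X_1\times\dots\times X_r$ has the maximum norm.

\begin{definition}
A real analytic map $T=(T_1,\dots,T_r):U\to X$, with $U\subset X$ open, is an
\emph{analytic cascade} if, for each $k$:
\begin{enumerate}
\item[(i)] $T_k$ depends only on $x_1,\dots,x_k$;
\item[(ii)] for fixed $x_1,\dots,x_{k-1}$, it is order preserving in $x_k$;
\item[(iii)] $D_{x_k}T_k(x)$ is compact and strongly positive for all $x\in U$.
\end{enumerate}
\end{definition}

The iterates of $T$, and its truncations to the first $k$ blocks, are analytic
cascades on their natural domains. An orbit is \emph{precompact} if its closure
is a compact subset of $U$. A periodic point $p=T^lp$ is \emph{linearly stable}
if $DT^l(p)$ has spectral radius at most $1$. To single out the last block, we
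write
\[
T(u,y)=(R(u),F(u,y)),\qquad u\in E=X_1\times\dots\times X_{r-1},\quad y\in Y=X_r,
\]
with $E=\{0\}$ if $r=1$.

We state six lemmas, all of which are proved in Section \ref{s-proofs}. The
first two are variants of the exponential separation theorem and of the
alternative of Pol\'a\v cik and Tere\v s\v c\'ak \cite{PT92,PT93}. We give
short proofs of the forms that we need.

\begin{lemma}\label{l-lin}
Let $\mathcal A$ be a norm-compact set of compact, strongly positive operators
on $Y$. There are $c,\theta\in(0,1)$ and $C\ge1$ such that, for all products
$P_n=A_n\cdots A_1$ and $P_n'=A_n'\cdots A_1'$ of elements of $\mathcal A$:
\begin{enumerate}
\item[(a)] $P_n\one\ge c\norm{P_n}\one$;
\item[(b)] if $P_nv$ is neither $\ge0$ nor $\le0$, then
$\norm{P_nv}\le C\theta^n\norm{P_n}\norm v$;
\item[(c)] if $\norm{A_j'-A_j}\le\eta$ for all $j$, then
$\norm{P_n'}\le(1+C\eta)^n\norm{P_n}$.
\end{enumerate}
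\end{lemma}

\begin{lemma}\label{l-alt}
Let $S$ be an order preserving $C^1$ map from an open subset of $Y$ to $Y$,
with compact and strongly positive derivatives. Let $L$ be a compact subset of
its domain with $S(L)\subset L$. Then either $L$ contains a linearly stable
periodic point, or there are $c>0$ and $\mu>1$ such that
$DS^n(q)\one\ge c\mu^n\one$ for all $q\in L$ and $n\ge0$.
\end{lemma}

The next lemma bounds the exceptional set. For a single block, exceptional sets
of this form appear in the work of Tak\'a\v c \cite{Ta}.

\begin{lemma}\label{l-thin}
Let $T$ be an analytic cascade. The points $x=(u,y)$ with the following
properties form a thin set: the orbit of $x$ is precompact; for some $l\geq1$,
the sequence $R^{ln}u$ converges to a linearly stable fixed point of $R^l$; and
$\omega(x)$ contains no linearly stable periodic point of $T$.
\end{lemma}

We now formulate the induction hypothesis. The real field with all restrictions
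of analytic functions to compact cubes is o-minimal \cite{D86}. By a theorem of
Speissegger \cite{Sp}, it has an o-minimal expansion in which all Rolle leaves
of definable $C^1$ one-forms are definable. The word \emph{definable} will
refer to this expansion. Definable functions are closed under algebraic
operations, composition and differentiation. Beyond this we use only the
following facts; for the first two see \cite[Chapters 3 and 7]{D98}.
\begin{itemize}
\item[(O1)] For each $j$, a definable function $\zeta:(t_0,\infty)\to\R$ is
$C^j$ and monotone for large $t$.
\item[(O2)] If $Z\subset\R\times[-\delta,\delta]$ is definable, there are
continuous definable functions $-\delta=\zeta_0(t)<\dots<\zeta_s(t)=\delta$,
defined for large $t$, such that each of their graphs, and each band between
consecutive graphs, is contained in $Z$ or disjoint from $Z$.
\item[(O3)] If $G$ is definable and $C^1$ on
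$(t_0,\infty)\times(-\delta,\delta)$, then every solution
$\zeta:(t_0,\infty)\to(-\delta,\delta)$ of $\zeta'=G(t,\zeta)$ is definable.
(Its graph separates the strip and is a Rolle leaf of $dz-G\,dt$.)
\end{itemize}
A bounded definable $\zeta$ has a limit, and $|\zeta'|$ is eventually
nonincreasing. Hence $t|\zeta'(t)|\le2|\zeta(t)-\zeta(t/2)|$ for large $t$.
Applying this to the successive derivatives gives
\begin{equation}\label{e-symbol}
\zeta^{(j)}(t)=o(t^{-j}),\qquad j\ge1.
\end{equation}

\begin{definition}
A sequence $(u_n)$ in a Banach space $E$ is \emph{tame} if for every $N\ge1$
there are an analytic map $\Phi$ from a neighborhood of $0$ in some $\R^\nu$
to $E$, and a definable curve $\xi(t)\to0$ in $\R^\nu$, such that
\[
u_n=\Phi(\xi(n))+O(n^{-N}).
\]
We call $\tilde u=\Phi\circ\xi$ a \emph{model of order $N$}.
\end{definition}

Write $\Delta u_n=u_{n+1}-u_n$. A tame sequence has a limit $u_*$. By (O1) and
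\eqref{e-symbol}, we have
\begin{equation}\label{e-tame}
\tilde u^{(j)}(t)=o(t^{-j}),\qquad \Delta^ju_n=o(n^{-j})\quad(j\ge1),\qquad
\sum_n\norm{\Delta u_n}<\infty .
\end{equation}
If $g(u,z)$ is real valued and analytic near $(u_*,0)\in E\times\R$, then
$g(\Phi(\xi),z)$ is an analytic function of finitely many variables. So
$g(\tilde u(t),z)$ is definable for large $t$ and small $|z|$.

\begin{lemma}\label{l-conv}
Let $x_n=(u_n,y_n)$ be a precompact orbit of an analytic cascade, which
accumulates at a linearly stable fixed point $x_*=(u_*,p)$. If $(u_n)$ is tame,
then $x_n\to x_*$.
\end{lemma}

\begin{lemma}\label{l-shadow}
Let $G$ be definable and $C^2$ on $(t_0,\infty)\times(-\delta,\delta)$, with
$\partial_z^2G$ bounded. Let $z(t)\to0$ be continuous and piecewise $C^1$, and
suppose that, for an integer $N\ge5$, its one-sided derivatives satisfy
\[
z'(t)=G(t,z(t))+O(t^{-N}).
\]
Then $z(t)=\zeta(t)+O(t^{3-N})$ for some definable $\zeta$.
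\end{lemma}

\begin{lemma}\label{l-tame}
Under the hypotheses of Lemma \ref{l-conv}, the sequence $(x_n)$ is tame.
\end{lemma}

These lemmas give the general result.

\begin{theorem}\label{t-main}
Let $T$ be an analytic cascade.
\begin{enumerate}
\item[(a)] If the orbit of $x$ is precompact and $\omega(x)$ contains a linearly
stable point $p=T^lp$, then $(T^{ln}x)_n$ is tame and converges to a point of
the orbit of $p$.
\item[(b)] Outside a thin set of initial points, every precompact orbit
converges to a linearly stable periodic orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The sequence $T^{ln}x$ accumulates at a point of the orbit of $p$, and that
point is a linearly stable fixed point of $T^l$. Its first $k$ blocks form a
linearly stable fixed point of the $k$th truncation of $T^l$. Apply Lemmas
\ref{l-conv} and \ref{l-tame} to these truncations, for $k=1,\dots,r$ in turn.

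(b) By (a), we need only consider points $x$ with precompact orbit such that
$\omega(x)$ contains no linearly stable periodic point. Let $k$ be the least
index for which $(x_1,\dots,x_k)$ has this property under the $k$th truncation.
By (a) for the first $k-1$ blocks, $(x_1,\dots,x_k)$ belongs to the thin set
that Lemma \ref{l-thin} assigns to that truncation. The preimage of a thin set
under a coordinate projection is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-conv}]
We first reduce to a cascade, as in \cite{AHS}. By (P), each edge inside a
strongly connected component has a constant strict sign, and each closed walk
has positive sign. So all paths from a chosen vertex of a component to a vertex
$i$ of that component have the same sign $\sigma_i$. Replace $x_i$ by
$\sigma_ix_i$, and list the components so that edges never lead to an earlier
one. Then $Df$ is block lower triangular, and its diagonal blocks are
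everywhere irreducible with nonnegative off-diagonal entries. By Kamke's theorem
and the positivity of the fundamental matrices of irreducible cooperative
linear systems \cite[Chapters 3 and 4]{Smith}, the time-one map $T$ is an
analytic cascade.

Let $p=T^lp$ be linearly stable and let $p(t)$ be the solution through $p$.
Suppose that $p(t)$ is not constant, and let $p_k(t)$ be its first nonconstant
block. Then $\dot p_k$ is a nonzero periodic solution of the variational
equation of that block. So $\dot p_k(0)$ is fixed by the $k$th diagonal block
of $DT^l(p)$, whose spectral radius is at most $1$. By the Krein--Rutman
theorem, $\dot p_k(0)\gg0$ or $\dot p_k(0)\ll0$. This inequality persists for
$t>0$, contrary to periodicity. Thus $p$ is an equilibrium, and the statements
on convergence follow from Theorem \ref{t-main}.

Finally, let $x(t)$ converge to a linearly stable equilibrium $p$. Then
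$(x(n))$ is tame. If $\varphi_s$ denotes the flow, we have
\[
Tx-x=\Big(\int_0^1D\varphi_s(x)\,ds\Big)f(x).
\]
The matrix is invertible at $x=p$, because by the Perron--Frobenius theorem
$Df(p)$ has no nonzero imaginary eigenvalue. Hence
$|\dot x(t)|\le C|x(n+1)-x(n)|$ for $t\in[n,n+1]$ and large $n$, and
\eqref{e-tame} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dich}]
All solutions starting between $x(0)$ and $y(0)$ are bounded. Their initial
conditions form a set with nonempty interior, so one of them converges to a
linearly stable equilibrium $p$. By monotonicity, $a\le p\le b$ for all
$a\in\omega(x)$ and $b\in\omega(y)$. If $\omega(x)<\omega(y)$ fails, then $p$
lies in both limit sets, and both solutions converge to $p$ by Theorem
\ref{t-conv}.
\end{proof}

\begin{corollary}\label{c-pde}
Let $f(t,x)$ be analytic on $\R\times\Omega$ and of period $1$ in $t$, and let
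{\rm(P)} hold at all $(t,x)$. Consider either the equation $\dot x=f(t,x)$, or
the system
\[
\partial_tw_i=\kappa_i\nabla^2w_i+f_i(t,w),\qquad \kappa_i>0,
\]
in $C(\overline D,\R^d)$, with Neumann conditions on a smooth bounded connected
domain $D$. Outside a thin set of initial conditions, every solution with
values in a compact subset of $\Omega$ is asymptotic to a periodic solution of
integer period. If $f$ does not depend on $t$, this limit is a steady state.
\end{corollary}

\begin{proof}
Make the same change of variables as above. For the ordinary differential
equation, the time-one map is a cascade for the same reasons. For the parabolic
system, it is analytic by the implicit function theorem, applied to the
variation of constants formula. Parabolic smoothing makes its derivatives
compact and the orbits in question precompact. The comparison principle and the
strong maximum principle for irreducible cooperative systems
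\cite[Chapter 7]{Smith} give order preservation and strong positivity in each
block. Now apply Theorem \ref{t-main}. In the autonomous case, the argument
with $\dot p_k$ applies unchanged.
\end{proof}

\begin{remark}\label{r-smooth}
Analyticity cannot be replaced by smoothness. The following is a $C^\infty$
version of the construction in \cite{SW}:
\[
\dot x=-x|x|e^{-1/|x|},\qquad \dot y=-y|y|e^{-1/|y|},\qquad
\dot z=x+y+e^{-1/|x|}\cos(1/x).
\]
There are no loops. The system is cooperative, since the derivative of the last
term is at most $4\sqrt2\,e^{-2}<1$ in absolute value. For $x(0)>0>y(0)$ we
have $x=1/\log(t+a)$ and $y=-1/\log(t+b)$ with $a,b>1$. So $x+y$ is integrable,
and $z(t)=c+\sin\log(t+a)+o(1)$, where $c$ depends continuously on the initial
point. These solutions are bounded and do not converge. Two nearby strongly
ordered ones have limit sets that overlap and are different.
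\end{remark}

\begin{remark}\label{r-neg}
No negative loop can be allowed. Let a signed graph contain the loop
$1\to\dots\to m\to1$, with signs $s_i$ whose product is $-1$. Consider
$\dot x_i=\mu x_i-x_i^3+s_ix_{i-1}$, with indices modulo $m$. Its linear part
is normal, with leading eigenvalues $\mu+e^{\pm\mathrm i\pi/m}$. There are no
quadratic terms, so at $\mu=-\cos(\pi/m)$ the first Lyapunov coefficient is a
negative multiple of $\sum|q_i|^4$, where $q$ is the critical eigenvector. The
Hopf bifurcation thus produces a hyperbolic attracting cycle. The cycle
persists when we add $\dot x_j=-x_j$ for the other vertices and small linear
terms for the other edges.
\end{remark}

\begin{remark}
In Theorem \ref{t-dich}, $\ll$ cannot be weakened to $<$. The linear system
$\dot x_i=x_i/2+x_{i-1}$, with indices modulo $3$, has nonconstant periodic
solutions. If we adjoin $\dot w=-w$, then ordered points that differ only in
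$w$ can share a cycle as their limit set.
\end{remark}

\section{Proofs of the Lemmas}\label{s-proofs}

\subsection{Proof of Lemma \ref{l-lin}}

Choose $0<a<M$ with $a\one\le A\one\le M\one$ for all $A\in\mathcal A$. The
union of the images of the unit ball under the elements of $\mathcal A$ is
relatively compact. By strong positivity, for each $\beta>0$ there is therefore
a $\kappa(\beta)\in(0,M^2)$ such that, for $A,A'\in\mathcal A$,
\begin{equation}\label{e-two}
0\le w\le\one,\quad\norm{Aw}\ge\beta\quad\Longrightarrow\quad
A'Aw\ge\kappa(\beta)\one .
\end{equation}
Fix an infinite sequence $(A_n)$, put $P_0=I$, and let
$v_n=P_n\one/\norm{P_n}$.

(a) Put $c_0=\kappa(a/2)/M^2$ and choose $J$ with $c_02^J\ge1$. Suppose that
$v_n\ge c_0\one$, as is the case for $n=0$. Then
$\norm{P_{n+J}}\ge(a/2)^J\norm{P_n}$, so $\norm{A_{i+1}v_i}\ge a/2$ for some
$i\in[n,n+J)$. By \eqref{e-two}, $v_{i+2}\ge c_0\one$. Thus this inequality
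recurs with gaps of at most $J+1$. Each step loses at most a factor $a/M$, so
(a) holds with $c=c_0(a/M)^J$.

(b) Let $[\alpha_n,\beta_n]$ be the smallest interval with
$\alpha_nP_n\one\le P_nv\le\beta_nP_n\one$. These intervals are nested, and
$\beta_0-\alpha_0\le2\norm v$. Write
\[
P_nv=\alpha_nP_n\one+(\beta_n-\alpha_n)\norm{P_n}\,w,\qquad 0\le w\le v_n .
\]
By (a), $A_{n+1}$ maps one of $w$ and $v_n-w$ to a vector of norm at least
$ca/2$. By \eqref{e-two}, the image of that vector under $A_{n+2}$ is at least
$\kappa M^{-2}A_{n+2}A_{n+1}v_n$, where $\kappa=\kappa(ca/2)$. Hence
\[
\beta_{n+2}-\alpha_{n+2}\le(1-\kappa M^{-2})(\beta_n-\alpha_n).
\]
If $P_nv$ is neither $\ge0$ nor $\le0$, then $\alpha_n<0<\beta_n$, and so
$\norm{P_nv}\le(\beta_n-\alpha_n)\norm{P_n}$.

(c) By (a),
$A_{n+1}'v_n\le A_{n+1}v_n+\eta\one\le(1+\eta/(ca))A_{n+1}v_n$. By induction,
$P_n'\one\le(1+\eta/(ca))^nP_n\one$. \qed

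\subsection{Proof of Lemma \ref{l-alt}}

For small $\rho_0>0$, the secant operators
\begin{equation}\label{e-sec}
\int_0^1DS(q+s(q'-q))\,ds,\qquad q,q'\in L,\quad\norm{q'-q}\le\rho_0,
\end{equation}
are defined, depend uniformly continuously on $(q,q')$, and form a family as in
Lemma \ref{l-lin}. Let $c,\theta,C$ be its constants.

Suppose that every $q\in L$ has an $n\geq1$ with $DS^n(q)\one\gg2\one$. By
compactness these $n$ can be taken bounded, and the chain rule gives the second
alternative.

Otherwise, by Lemma \ref{l-lin}(a), there is a $q\in L$ for which
$\norm{DS^n(q)}$ is bounded. Put $q_n=S^nq$. The same estimate gives
\begin{equation}\label{e-super}
c\,\norm{DS^m(q)}\,\norm{DS^j(q_m)}\le\norm{DS^{m+j}(q)} .
\end{equation}
Choose $\sigma>1$ with $\theta\sigma^2<1$. The positive sequence
$\sigma^{-m}\norm{DS^m(q)}$ tends to $0$, so infinitely many of its terms
dominate all later ones. For these $m$, \eqref{e-super} yields
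$\norm{DS^j(q_m)}\le\sigma^j/c$ for all $j$. By compactness we can choose two
such indices, $m$ and $m+l$, with $q_{m+l}-q_m$ as small as we wish. Put
$h_j=q_{m+l+j}-q_{m+j}$.

If some $h_j$ is $\ge0$ or $\le0$, then $(q_{m+j+il})_i$ is a monotone sequence
in a compact set, and so it converges. If there is no such $j$, we claim that
\[
\norm{h_j}\le Cc^{-1}(\theta\sigma^2)^j\norm{h_0}\qquad\text{for all }j.
\]
Indeed, if this holds for all $i<j$ and $h_0$ is small enough, then the secant
operator taking $h_i$ to $h_{i+1}$ is within $(\sigma-1)/C$ of $DS(q_{m+i})$.
Parts (b) and (c) of Lemma \ref{l-lin} then give the claim for $j$. So
$(q_{m+il})_i$ converges.

In both cases $(q_n)$ is asymptotic to a periodic orbit in $L$. By
\eqref{e-super}, $\norm{DS^j(q_n)}$ is bounded in $j$ for each $n$. Taking $n$
large in Lemma \ref{l-lin}(c), we see that the derivatives along the periodic
orbit grow more slowly than any exponential. The orbit is therefore linearly
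stable. \qed

\subsection{Proof of Lemma \ref{l-thin}}

Let $x$ be as in the statement, let $u_*=\lim R^{ln}u$, and write
$T^{lj}=(R_j,F_j)$. The limit set of $(T^{ln}x)_n$ has the form
$\{u_*\}\times L$. As the derivatives of $T$ are block triangular, $L$ contains
no linearly stable periodic point of $S=F_1(u_*,\cdot)$. Take $\mu$ from Lemma
\ref{l-alt} and fix $1<\mu_1<\mu_2<\mu$. For some $j$, we have
$\norm{DR_j}<\mu_1^j$ and $D_yF_j\one\gg\mu_2^j\one$ on $\{u_*\}\times L$, and
hence at $T^{ln}x$ for all large $n$. By the chain rule there is a $C_0$ with
\[
\norm{DR_j}\le C_0\mu_1^j,\qquad D_yF_j\one\ge C_0^{-1}\mu_2^j\one
\]
for all $j$, on the closure of $\{T^{ln}x:n\ge0\}$. Take $j$ large and use the
compactness of this closure. We obtain positive integers $j,\Lambda,C$ and a
rational $\delta>0$ such that, on the closed ball of radius $\delta$ about each
point $(u^n,y^n)=T^{ljn}x$, the map $T^{lj}$ is defined and
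\begin{equation}\label{e-cone}
\norm{DR_j}\le\Lambda,\qquad\norm{D_uF_j}\le C,\qquad D_yF_j\one\ge3\Lambda\one .
\end{equation}

Fix a positive functional $\psi$ on $Y$ with $\psi(\one)=1$. The space of
convergent sequences in $E$ is separable. So our set splits into countably many
classes such that any two points $x,\bar x$ of one class have the same
$l,j,\Lambda,C,\delta$, and satisfy
\begin{equation}\label{e-class}
\sup_n\norm{\bar u^n-u^n}\le\delta/C,\qquad
\big|\limsup\psi(\bar y^n)-\limsup\psi(y^n)\big|<\delta .
\end{equation}
Suppose that for two such points, and for some $n$ and $s\in(0,\delta]$,
\begin{equation}\label{e-sep}
\bar y^n\ge y^n+s\one,\qquad C\norm{\bar u^n-u^n}\le s .
\end{equation}
By order preservation and \eqref{e-cone},
\[
\bar y^{n+1}\ge F_j(\bar u^n,y^n+s\one)\ge y^{n+1}+2\Lambda s\one .
\]
Also $C\norm{\bar u^{n+1}-u^{n+1}}\le\min\{\Lambda s,\delta\}$. So
\eqref{e-sep} holds at $n+1$ with $\min\{2\Lambda s,\delta\}$ in place of $s$.
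It then holds with $s=\delta$ for all large $n$, which contradicts
\eqref{e-class}.

Write $y=\tau\one+h$ with $h\in\ker\psi$. Since \eqref{e-sep} cannot hold at
$n=0$, any two points of a class satisfy
$|\bar\tau-\tau|\le\norm{\bar h-h}+C\norm{\bar u-u}$. Thus $\tau$ is a Lipschitz
function of $(u,h)$ on the class, and it has a Lipschitz extension to the
hyperplane $E\times\ker\psi$. \qed

\subsection{Proof of Lemma \ref{l-conv}}\label{s-conv}

Put $S=F(u_*,\cdot)$ and $A=DS(p)$. By the Krein--Rutman theorem, the spectral
radius $\lambda\in(0,1]$ of $A$ is a simple eigenvalue with an eigenvector
$\phi\gg0$, and the rest of the spectrum lies in a smaller disc. Let $\ell$ be
the functional with $\ell A=\lambda\ell$ and $\ell(\phi)=1$, and let
$Qy=y-\ell(y)\phi$. As $A-I$ is invertible on $QY$, the implicit function
theorem gives analytic functions $V(u,z)\in QY$ and $g(u,z)\in\R$, vanishing at
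$(u_*,0)$, such that
\begin{equation}\label{e-LS}
F(u,\Gamma(u,z))=\Gamma(u,z)+g(u,z)\phi,\qquad\text{where }\
\Gamma(u,z)=p+z\phi+V(u,z).
\end{equation}
Differentiation shows that $\partial_zV=0$ and $\partial_zg=\lambda-1$ at
$(u_*,0)$. In particular, $\partial_z\Gamma\ge\phi/2$ near that point.

Let $L$ be the limit set of $(y_n)$, and suppose that $L\ne\{p\}$. We first
find a point of $L$ that is strongly ordered with $p$. Let $\rho>0$ be small.
The sequence $y_n$ makes arbitrarily long stays in the closed ball of radius
$\rho$ about $p$, and leaves the ball after each of them. Taking limits at the
exit times, we get $q_0,q_{-1},\ldots\in L$ with
\[
q_0\ne p,\qquad Sq_{-j}=q_{-j+1},\qquad\norm{q_{-j}-p}\le\rho\quad(j\ge1).
\]
Now $q_0-p$ is the image of $q_{-j}-p$ under $j$ operators of the family
\eqref{e-sec}. They lie within $\eta$ of $A$, where $\eta\to0$ as $\rho\to0$.
If $q_0$ and $p$ were not ordered, Lemma \ref{l-lin} would give
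\[
\norm{q_0-p}\le C\theta^j(1+C\eta)^j\norm{A^j}\rho .
\]
For small $\rho$ the right side tends to $0$ as $j\to\infty$, which is
impossible. By symmetry we may assume that $q_0>p$. Then $q=Sq_0\in L$ satisfies
$q\ge S(p+s(q_0-p))\gg p$, for small $s>0$.

Choose $\delta>0$ so small that $p\ll\Gamma(u_*,z)\ll q$ for $0<z\le\delta$.
Let $\tilde u$ be a model of order $2$, and put
\begin{equation}\label{e-gamma}
\gamma(t,z)=g(\tilde u(t),z).
\end{equation}
After decreasing $\delta$, this function is definable for $|z|\le\delta$ and
large $t$. Apply (O2) to the set $\{\gamma\ge0\}$, and choose an interval
$[a,b]\subset(0,\delta)$, with $a<b$, that avoids the limits of the functions
$\zeta_i$. For some $t_1$, either $\gamma\ge0$ throughout
$[t_1,\infty)\times[a,b]$, or $\gamma<0$ throughout.

In the first case, \eqref{e-LS} gives, for $z\in[a,b]$ and large $n$,
\[
F(u_n,\Gamma(u_n,z))\ge\Gamma(u_{n+1},z)-\eps_n\phi\ge\Gamma(u_{n+1},z-2\eps_n),
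\]
where $\eps_n=C'(n^{-2}+\norm{\Delta u_n})$ for a constant $C'$. By
\eqref{e-tame}, the $\eps_n$ are summable. Since $q\in L$, there is a large
$n_0$ with $y_{n_0}\ge\Gamma(u_{n_0},b)$ and $2\sum_{n\ge n_0}\eps_n<b-a$. By
order preservation, $y_n\ge\Gamma(u_n,a)$ for all $n\ge n_0$. Since $p\in L$,
this gives $p\ge\Gamma(u_*,a)$, a contradiction.

In the second case, we have instead
$F(u_n,\Gamma(u_n,z))\le\Gamma(u_{n+1},z+2\eps_n)$. Since $p\in L$, we can start
from $y_{n_0}\le\Gamma(u_{n_0},a)$, and we obtain $y_n\le\Gamma(u_n,b)$ for all
$n\ge n_0$. So $q\le\Gamma(u_*,b)$, again a contradiction. \qed

\subsection{Proof of Lemma \ref{l-shadow}}

We use the following observation. If the one-sided derivatives of a continuous,
piecewise $C^1$ function on an interval have the same strict sign at all of its
zeros, then it has at most one zero.

\smallskip
\noindent\emph{Case 1: some definable $\zeta$ equals $z$ at arbitrarily large
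times.} Then $\zeta\to0$ by (O1). If $t^N(\zeta'-G(t,\zeta))$ were unbounded,
it would tend to $+\infty$ or to $-\infty$, and the observation would apply to
$z-\zeta$ for large $t$. Hence $\zeta'=G(t,\zeta)+O(t^{-N})$.

Put $a(t)=\partial_zG(t,\zeta(t))$. The function $ta(t)$ has a limit in
$[-\infty,\infty]$. Choose $M\in\{N-3,N-2\}$ so that this limit is not $-M$,
and let $h_\pm=\pm(z-\zeta)-t^{-M}$. At a zero of $h_\pm$, Taylor's formula
gives
\begin{equation}\label{e-tube}
h_\pm'=a(t)t^{-M}+Mt^{-M-1}+O(t^{-2M}+t^{-N})
=t^{-M-1}\big(ta(t)+M+O(1/t)\big).
\end{equation}
By the observation, $h_\pm$ has no zeros for large $t$. It is negative wherever
$z=\zeta$, so $|z-\zeta|<t^{-M}$ for all large $t$.

\smallskip
\noindent\emph{Case 2: there is no such $\zeta$.} By (O2), the graph of $z$
then lies eventually inside, or eventually outside, the definable set
$\{t\,\partial_zG>5/2-N\}$. Put $a(t)=\partial_zG(t,z(t))$. For large $t$, one
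of the following holds:
\[
ta(t)+M>\tfrac12\ \text{ with }M=N-2,\qquad\text{or}\qquad
ta(t)+M\le-\tfrac12\ \text{ with }M=N-3 .
\]
With this $a$, formula \eqref{e-tube} is valid, uniformly, for all exact
solutions $\zeta$ of $\zeta'=G(t,\zeta)$. Consider the tube
$\{(t,\zeta):t\ge t_1,\ |\zeta-z(t)|\le t^{-M}\}$, with $t_1$ large. Under the
second inequality, exact solutions cannot leave it in forward time. Under the
first, they cannot leave it in backward time before reaching $t_1$. In that
case take the solutions with $\zeta_j(j)=z(j)$, and pass to a subsequence along
which $\zeta_j(t_1)$ converges. Either way, some exact solution stays in the
tube for all $t\ge t_1$. It is definable by (O3). \qed

\subsection{Proof of Lemma \ref{l-tame}}

We know that $x_n\to x_*$. From now on the order is not needed, and we use only
the spectral properties of $A$. We may assume that $\lambda=1$. Indeed, if
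$\lambda<1$, we adjoin to $y$ a real coordinate on which the map is the
identity and the orbit is zero. So $1$ is a simple eigenvalue of $A$, and the
rest of the spectrum lies in a smaller disc. We define $\phi,\ell,Q$ for this
eigenvalue, and $\Gamma,g,\gamma$ by \eqref{e-LS} and \eqref{e-gamma}. Both
$\partial_zV$ and $\partial_zg$ vanish at $(u_*,0)$.

\medskip
\noindent\emph{Fact 1.} $\Delta y_n=O(n^{-1/2})$.

\smallskip
Write $y_n=\Gamma(u_n,z_n)+w_n$, with $z_n=\ell(y_n-p)$ and $w_n\in QY$, and
put $g_n=g(u_n,z_n)$. Then
\begin{equation}\label{e-step}
y_{n+1}=\Gamma(u_n,z_n)+g_n\phi+Aw_n+o(\norm{w_n}).
\end{equation}
Apply $\ell$ and $Q$, and use $\Delta u_n=O(1/n)$. We find
\begin{align*}
\Delta z_n&=g_n+o(\norm{w_n}),\\
w_{n+1}&=Aw_n+o(\norm{w_n}+|g_n|)+O(1/n),\\
g_{n+1}&=g_n+o(\norm{w_n}+|g_n|)+O(1/n).
\end{align*}
Choose an equivalent norm on $QY$ in which $A$ has norm $\alpha<1$. For large
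$n$,
\[
\norm{w_{n+1}}-|g_{n+1}|\le\tfrac{1+\alpha}2\big(\norm{w_n}-|g_n|\big)+O(1/n).
\]
It follows that
\begin{equation}\label{e-dz}
\norm{w_n}\le|g_n|+O(1/n),\qquad\Delta z_n=(1+o(1))g_n+O(1/n).
\end{equation}
We have $g_n=\gamma(n,z_n)+O(n^{-2})$. By \eqref{e-step} and \eqref{e-dz}, it is
therefore enough to show that $|\gamma(n,z_n)|\le n^{-1/2}$ for large $n$.

Suppose that $\gamma(n,z_n)>n^{-1/2}$ infinitely often; the other sign is
symmetric. By (O2), for large $t$ the set
$\{z\in[-\delta,\delta]:\gamma(t,z)>t^{-1/2}\}$ has a fixed number of
components, with definable endpoints. One of them, say $I(t)$ with endpoints
$a(t)<b(t)$, satisfies $z_n\in I(n)$ infinitely often. For such $n$, if large,
$\Delta z_n\ge n^{-1/2}/2$, whereas $a$ and $b$ move by $O(1/n)$ in one step,
by \eqref{e-symbol}. Since $z_n\to0$, each visit to $I$ must end, and it can
end only by passing the upper endpoint. Hence $b(t)\to0$, and so
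$\gamma(t,b(t))=t^{-1/2}$ and $b(t)\notin I(t)$.

As the sequence keeps returning to $I$, there are infinitely many $n$ with
$z_n\ge b(n)$ and $z_{n+1}<b(n+1)$. For these $n$,
\begin{equation}\label{e-back}
0\le z_n-b(n)\le-\Delta z_n+O(1/n).
\end{equation}
Since $\partial_zg(u_*,0)=0$, this gives
$g_n=n^{-1/2}+o(|\Delta z_n|)+O(1/n)$. By \eqref{e-dz},
$\Delta z_n=(1+o(1))n^{-1/2}$, which contradicts \eqref{e-back}.

\medskip
\noindent\emph{Fact 2.} $\Delta^mx_n=O(n^{-(m+1)/4})$ for every $m\ge1$.

\smallskip
For the $u$-component this follows from \eqref{e-tame}, and for $m=1$ it is
Fact 1. Assume it up to order $m$. The polynomial
\begin{equation}\label{e-newton}
P_n(t)=\sum_{j=0}^m\binom{t-n}j\Delta^jx_n
\end{equation}
interpolates the orbit at $n,\dots,n+m$. On $[n,n+m]$ it satisfies
$P_n^{(j)}=O(n^{-(j+1)/4})$ for $j\ge1$, and $P_n^{(m)}=\Delta^mx_n$. Put
$d_n=\Delta^my_n$ and $A_n=D_yF(x_n)$. Then
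\[
d_{n+1}=\int_{[0,1]^m}(F\circ P_n)^{(m)}(n+s_1+\dots+s_m)\,ds .
\]
Expand the integrand by the chain rule. The terms with two or more derivatives
of $P_n$ as factors are $O(n^{-(m+2)/4})$. In the remaining term,
$DF(P_n)=DF(x_n)+O(n^{-1/2})$ and $\Delta^mu_n=O(n^{-m})$. Thus
\[
d_{n+1}=A_nd_n+O(\eps_n),\qquad\eps_n=n^{-(m+2)/4}.
\]
Let $h=\lfloor n^{1/4}\rfloor$. For $|j-n|\le h$ we have $A_j-A_n=O(1/h)$ by
Fact 1, and so, uniformly in such $j$,
\begin{equation}\label{e-frozen}
d_j=O(h\eps_n),\qquad d_{j+1}=A_nd_j+O(\eps_n).
\end{equation}
Since $A_n\to A$, for large $n$ the operator $A_n$ has a simple real eigenvalue
$\lambda_n\to1$. The corresponding spectral projections $\Pi_n$ are uniformly
bounded, and $\norm{A_n^j(I-\Pi_n)}\le C\beta^j$ with fixed $C$ and $\beta<1$.
Solving \eqref{e-frozen} forward from $n-h$ gives
$(I-\Pi_n)d_n=O(\beta^hh\eps_n+\eps_n)=O(\eps_n)$.

If $\lambda_n\le1$, the same computation gives
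\[
|\lambda_n-1|\,\norm{\Pi_nd_n}\le(1-\lambda_n)\lambda_n^h\,O(h\eps_n)+O(\eps_n).
\]
If $\lambda_n>1$, we solve for the component in the range of $\Pi_n$ backward
from $n+h$, and get
\[
|\lambda_n-1|\,\norm{\Pi_nd_n}\le(\lambda_n-1)\lambda_n^{-h}\,O(h\eps_n)+O(\eps_n).
\]
In each case the coefficient of $O(h\eps_n)$ is at most $1/h$. Therefore
$\Delta d_n=(A_n-I)d_n+O(\eps_n)=O(\eps_n)$, which is the assertion for $m+1$.

\medskip
\noindent\emph{Fact 3.} For each integer $N\ge5$, the sequence $(x_n)$ has a
model of order $N-3$.

\smallskip
We shall replace the orbit by an approximate solution of one scalar differential
equation. Two devices are borrowed from numerical analysis: the interpolating
vector field of Gelfreich and Vieiro \cite{GV}, and the location of a slow
manifold by setting a high difference equal to zero \cite{GKKZ}.

Let $m=4N$, and let $\tilde u=\Phi\circ\xi$ be a model of $(u_n)$ of order $N$.
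Define analytic maps near $x_*$ by
\[
B_j(x)=\sum_{i=0}^j(-1)^{j-i}\binom jiT^ix,\qquad
W(x)=\sum_{j=1}^m\frac{(-1)^{j-1}}jB_j(x).
\]
Then $B_j(x_n)=\Delta^jx_n$, and the polynomial \eqref{e-newton} satisfies
$P_n'(n)=W(x_n)$. The polynomial $P_{n+1}-P_n$ has degree at most $m$, vanishes
at $n+1,\dots,n+m$, and equals $\Delta^{m+1}x_n=O(n^{-N})$ at $n+m+1$. Hence
\[
P_n'(n+i)=P_{n+i}'(n+i)+O(n^{-N})=W(x_{n+i})+O(n^{-N}),\qquad0\le i\le m .
\]
Denote components by superscripts. Each of the three functions
\[
P_n'-W\circ P_n,\qquad B_m\circ P_n,\qquad P_n^u-\tilde u
\]
is thus $O(n^{-N})$ at the points $n,\dots,n+m$. By Fact 2, the chain rule and
\eqref{e-tame}, their derivatives of order $m+1$ are $O(n^{-(m+1)/4})$ on
$[n,n+m]$. By the error bound for Lagrange interpolation, all three functions
are $O(n^{-N})$ on that whole interval.

Set $x(t)=(u(t),y(t))=P_n(t)$ for $t\in[n,n+1]$. This curve is continuous and
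piecewise polynomial, passes through the orbit, and tends to $x_*$. We have
shown that
\begin{equation}\label{e-curve}
x'=W(x)+O(t^{-N}),\qquad B_m(x)=O(t^{-N}),\qquad u=\tilde u+O(t^{-N}).
\end{equation}
Write $y=p+z\phi+v$ with $v\in QY$. The map $QB_m^y$ vanishes at $x_*$, and its
derivative in $v$ there is $(A-I)^m$, which is invertible on $QY$. So near
$x_*$ its zero set is an analytic graph $v=V_m(u,z)$, and
$\norm{v-V_m(u,z)}\le C\norm{B_m(x)}$. Define the analytic map
\[
\Psi(\xi,z)=\big(\Phi(\xi),\ p+z\phi+V_m(\Phi(\xi),z)\big).
\]
By \eqref{e-curve}, the function $z(t)=\ell(y(t)-p)$ satisfies
\[
x(t)=\Psi(\xi(t),z(t))+O(t^{-N}),\qquad z'=G(t,z)+O(t^{-N}),
\]
where $G(t,z)=\ell\big(W^y(\Psi(\xi(t),z))\big)$. As $G$ is an analytic function
of $(\xi(t),z)$, Lemma \ref{l-shadow} applies. It gives a definable $\zeta\to0$
with $z=\zeta+O(t^{3-N})$. Therefore
\[
x_n=\Psi(\xi(n),\zeta(n))+O(n^{3-N}).
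\]
This proves Fact 3. Since $N$ is arbitrary, $(x_n)$ is tame. \qed

\end{document}
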